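\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{[}{]}{,}{a}{}{;}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Gray}{\mathsf{Gray}}
\newcommand{\GC}{\mathsf{GrayCat}}
\newcommand{\To}{\Rightarrow}
\newcommand{\Tto}{\Rrightarrow}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\psto}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}

\title{Mapping Spaces of $\Gray$-Categories\\ by Reduction to the Strict Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gohla's theorem that the higher path spaces of a $\Gray$-category form an internal $\Gray$-category with respect to pseudo maps. It follows that pseudo maps, lax transformations, modifications and perturbations form a $\Gray$-category. We cover an arbitrary $\Gray$-category by one whose interchangers can be collapsed to identities. This reduces the theorem to strict 3-categories, where it follows from the pasting of squares in a 2-category.
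\end{abstract}

\tableofcontents

\section{Introduction}

By \citet{gps}, every tricategory is triequivalent to a $\Gray$-category, a 3-category in which only the interchange law for 2-cells is weakened. This one weakness is enough to make mapping spaces delicate: the lax transformations of \citet{crans} cannot always be composed. \citet{gohla} solved the problem by admitting pseudo maps, the co-Kleisli maps of a comonad $Q^1$ on $\GC$. He attaches to each $\Gray$-category $H$ the $\Gray$-categories $H_k$ of $k$-paths, and his main theorem says that
\[
H_3\tto H_2\tto H_1\tto H_0=H
\]
is an internal $\Gray$-category in $\GC_{Q^1}$. Mapping $A$ into this diagram gives a $\Gray$-category $[A,H]$. The skew monoidal structures and semi-strict 4-categories of \citet{bl23,bl26a,bl26b} are built on it.

The original proof, the only one we know of, constructs the operations one at a time and follows the interchangers through the axioms. Showing that composition of 1-paths is a pseudo map takes five full-page diagrams. The argument also needs an elementwise description of pseudo maps and a semi-distributive law between $Q^1$ and the path functor.

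We use none of these. In section \ref{sec:res} we connect $H$ to a strict 3-category by a span
\[
H\xleftarrow{\ \eps\ }H^\flat\xrightarrow{\ q\ }(H^\flat)^\sharp
\]
whose legs are both bijective on the 3-cells between any two given 2-cells. The only substantial calculation with interchangers is lemma \ref{lem:cover}, which makes $q$ possible. The map $\eps$ need not be a triequivalence, because $H^\flat$ has no nontrivial 2-cells on its identity 1-cells. That does no harm, since the variables of an axiom can be lifted without preserving identities.

In sections \ref{sec:paths} and \ref{sec:higher} we construct the $H_k$ and see how they behave along the two legs. In section \ref{sec:comp} we build the operations for strict 3-categories, lift them along $q$ and push them down along $\eps$. This gives Gohla's theorem, theorem \ref{thm:main}. Section \ref{sec:hom} deduces the mapping space, and section \ref{sec:explicit} shows that our operations are his. His supplementary results on $\Gray$-groupoids are not treated here.

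The definitions of $Q^1$ and of the $H_k$, and the use of Cartesian maps, are Gohla's; path spaces of this kind go back to \citet{benabou}. The strict case is well known, in all dimensions \citep{metayer,am}, and we derive it from the double category of squares of \citet{ehresmann}. The cover $H^\flat$ is a variant of the resolution $\mathrm{Gr}$ of \citet{gurski}. Lemma \ref{lem:cover} is a form of coherence for interchangers, close to results of \citet{gurski}, \citet{houston} and \citet{fm}, and especially to the pasting theorem of \citet{dv}. The idea of making interchange strict at the expense of units is that of Simpson's conjecture, carried out for braided monoidal categories by \citet{jk}. What we add is the reduction of Gohla's theorem to these ideas. No result of the works just cited is assumed in its proof.

\section{Resolutions in Dimensions One and Two}\label{sec:res}

\subsection{Cartesian Maps}

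We write composition along 0-, 1- and 2-cells as juxtaposition, $\cdot$ and $\circ$, from right to left, with juxtaposition binding most tightly. A $\Gray$-category is a small category whose hom-sets are the object sets of 2-categories, on which the 1-cells act from both sides by 2-functors, associatively and unitally. For $\alpha\colon f\To f'\colon x\to y$ and $\beta\colon g\To g'\colon y\to z$ it has an invertible \textbf{interchanger}
\[
\beta\otimes\alpha\colon\ \beta f'\cdot g\alpha\Tto g'\alpha\cdot\beta f .
\]
This is natural in $\alpha$ and $\beta$, and satisfies $h(\beta\otimes\alpha)l=h\beta\otimes\alpha l$ and $\beta h\otimes\alpha=\beta\otimes h\alpha$. It is also multiplicative:
\begin{equation}\label{eq:mult}
\beta\otimes 1=1,\qquad
\beta\otimes(\alpha'\cdot\alpha)=\bigl(g'\alpha'\cdot(\beta\otimes\alpha)\bigr)\circ\bigl((\beta\otimes\alpha')\cdot g\alpha\bigr),
\end{equation}
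and likewise in $\beta$. The cells of dimension at most 2 form a sesquicategory. A strict 3-category is a $\Gray$-category whose interchangers are identities. Limits in the category $\GC$ of $\Gray$-categories and $\Gray$-functors are computed cellwise.

\begin{rem}\label{rem:shape}
We count the inverse interchanger as an operation, so all axioms are equations. The arguments of an operation, or the variables of an axiom, are cells constrained only by equalities between iterated sources and targets. They therefore form a map out of a finite 3-globular set $\theta$, which we call their \textbf{shape}. In particular they lift along any map that has a \textbf{globular section}, meaning a section that preserves sources and targets but not necessarily identities or composites.
\end{rem}

\begin{defn}
Let $-1\le n\le 2$. A $\Gray$-functor is \textbf{$n$-Cartesian} if for every $j>n$ it is bijective on the $j$-cells with any given source and target. For $j=0$ this means bijective on objects, so $(-1)$-Cartesian means invertible.
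\end{defn}

\begin{lem}\label{lem:cart}
Let $L$ be a $\Gray$-category.
\begin{enumerate}
\item A functor $p$ into the underlying category of $L$ extends to a 1-Cartesian $\Gray$-functor $p^*L\to L$. A sesquifunctor $p$ into its underlying sesquicategory extends to a 2-Cartesian one.
\item If $K\to L$ is $n$-Cartesian, the lifts to $K$ of a $\Gray$-functor $B\to L$ correspond bijectively to the structure-preserving lifts of its restriction to dimensions $\le n$.
\end{enumerate}
\end{lem}
\begin{proof}
In the first part, define the missing cells $a\to b$ to be the cells $pa\to pb$ of $L$. In both parts, a cell above dimension $n$ is then uniquely specified by its boundary and its image in $L$. This defines the remaining operations, or values, and proves the remaining equations.
\end{proof}

\subsection{Pseudo Maps}

Let $UA$ be the reflexive graph of 0- and 1-cells of $A$. Composition is a functor from the free category on $UA$ to $A$, and $Q^1A\to A$ is its 1-Cartesian extension. A 1-cell of $Q^1A$ is thus a nonempty composable list $[f_1,\dots,f_r]$, taken up to inserting and deleting identities. By lemma \ref{lem:cart} the free category comonad lifts to a comonad $Q^1$ on $\GC$, with comultiplication $[f]\mapsto[[f]]$.

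A \textbf{pseudo map} $A\psto B$ is an arrow of the co-Kleisli category $\GC_{Q^1}$, that is, a $\Gray$-functor $Q^1A\to B$. A $\Gray$-functor is regarded as a pseudo map through the counit. Two facts are immediate from co-Kleisli composition. First, $U$ extends to a functor on $\GC_{Q^1}$, with $(UF)(f)=F[f]$. Second, following a pseudo map by a $\Gray$-functor is ordinary composition, so limits in $\GC$ remain limits in $\GC_{Q^1}$.

\begin{lem}\label{lem:zip}
Given $\Gray$-functors $B\to D\leftarrow C$, any two cells of $Q^1B$ and $Q^1C$ with the same image in $Q^1D$ are the projections of a cell of $Q^1(B\times_DC)$.
\end{lem}
\begin{proof}
This is clear for objects. Two lists with the same image can be padded with identities until their images agree term by term, and they then form a list of pairs. For higher cells, do this to the source and target lists and pair the underlying cells of $B$ and $C$.
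\end{proof}

\subsection{Coherent Covers}

\begin{defn}
A 3-cell is \textbf{canonical} if it is a $\circ$-composite, possibly empty, of cells $\delta\cdot(\beta\otimes\alpha)^{\pm1}\cdot\gamma$. A $\Gray$-category is \textbf{coherent} if parallel canonical 3-cells are equal.
\end{defn}

\begin{lem}\label{lem:collapse}
For coherent $K$ there is a 2-Cartesian $\Gray$-functor $q\colon K\to K^\sharp$ to a strict 3-category. It is natural in $K$, and is the identity if $K$ is strict.
\end{lem}
\begin{proof}
Identify two 2-cells when a canonical 3-cell joins them, and identify each 3-cell $\Gamma$ with all $c'\circ\Gamma\circ c$ for canonical $c,c'$. By coherence, a class of 3-cells has exactly one representative between any chosen representatives of its source and target. Hence $\circ$ descends to the quotient, and the quotient map $q$ is bijective on 3-cells with given boundary and has a globular section. Canonical cells are closed under whiskering by 1- and 2-cells, so the other compositions descend too. Interchangers become identities. The axioms hold in the quotient by remark \ref{rem:shape}. Naturality holds because $\Gray$-functors preserve canonical cells.
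\end{proof}

Now let $H$ be any $\Gray$-category. A \textbf{word} is a finite, possibly empty, composable string $w$ of 1-cells of $H$, with composite $\eps w$. Here identities count as letters and may not be deleted. A \textbf{generator} $a\colon p\To p'$ consists of parallel \emph{nonempty} words $p,p'$ and a 2-cell $\eps p\To\eps p'$. A \textbf{step} is a formal expression $uav\colon upv\To up'v$ with $u,v$ words. It consumes the letters of $p$ and creates those of $p'$.

The objects of $H$, the words, and the finite composable sequences of steps form a sesquicategory, with empty sequences as identity 2-cells. Evaluation is a sesquifunctor $\eps$ from it to $H$. Let $\eps\colon H^\flat\to H$ be its 2-Cartesian extension.

\begin{lem}\label{lem:cover}
$H^\flat$ is coherent.
\end{lem}
\begin{proof}
Call $\delta\cdot(\beta\otimes\alpha)\cdot\gamma$ a \emph{swap} if $\alpha$ and $\beta$ are steps. A swap exchanges two consecutive steps acting on disjoint parts of one word, so that the one acting further left is performed first. By multiplicativity, every canonical cell is a composite of swaps and their inverses. It suffices to show that such a composite $c\colon\sigma\Tto\sigma$ is an identity. We use induction on the number of steps of $\sigma$, the case of no steps being trivial.

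Call a step of $\sigma$ \emph{initial} if it consumes no letter created by an earlier step. The first step is initial. Since every step consumes and creates at least one letter, the initial steps consume disjoint nonempty intervals of the source word of $\sigma$. Write that word as $upv$, where $p$ is the leftmost of these intervals, consumed by the generator $a\colon p\To p'$. Any earlier step acts wholly to the left or wholly to the right of $p$. The first to act to the left would be initial, so all act to the right. Thus $\sigma=\lambda\cdot uav'\cdot up\rho$ for sequences $\lambda$ and $\rho\colon v\To v'$, and we have a canonical cell
\[
r_\sigma=\lambda\cdot(ua\otimes\rho)\colon\ \sigma\Tto\sigma^-\cdot uav,
\qquad\text{where }\sigma^-=\lambda\cdot up'\rho .
\]
A swap $s\colon\sigma\Tto\tau$ does not change which letters each step consumes, so $\sigma$ and $\tau$ have the same $u,a,v$. We claim that
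\[
r_\tau\circ s=(s^-\cdot uav)\circ r_\sigma
\]
for a swap or identity $s^-\colon\sigma^-\Tto\tau^-$. There are three cases.
\begin{itemize}
\item If $s$ takes place within $\lambda$, this is the interchange law of the hom 2-category.
\item If $s$ takes place within $\rho$, it is the naturality of $ua\otimes\rho$ in $\rho$.
\item Otherwise $s$ exchanges $a$ with another step. In $\tau$ no step to the left of $a$ precedes it, so the other step is the last one of $\rho$. Then $\tau^-=\sigma^-$, and \eqref{eq:mult} says that $r_\tau\circ s=r_\sigma$.
\end{itemize}
Applying the claim to each factor of $c$ gives $r_\sigma\circ c\circ r_\sigma^{-1}=c^-\cdot uav$ with $c^-\colon\sigma^-\Tto\sigma^-$ canonical. By induction $c^-$ is an identity, and hence so is $c$.
\end{proof}

\section{Path Spaces}\label{sec:paths}

\subsection{Cells and Operations}

\begin{defn}\label{defn:path}
The \textbf{path space} $PH$ of a $\Gray$-category $H$ has the following cells, each with specified source and target.
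\begin{enumerate}
\item[0.] An object is a 1-cell $f\colon x\to y$ of $H$.
\item[1.] A 1-cell $g\colon f\to f'$ is a square $(g_0,g_1,\hat g)$, with $\hat g\colon g_1f\To f'g_0$.
\item[2.] A 2-cell $\alpha\colon g\To h$ consists of $\alpha_0\colon g_0\To h_0$, $\alpha_1\colon g_1\To h_1$ and $\hat\alpha\colon f'\alpha_0\cdot\hat g\Tto\hat h\cdot\alpha_1f$.
\item[3.] A 3-cell $\Gamma\colon\alpha\Tto\beta$ consists of $\Gamma_0\colon\alpha_0\Tto\beta_0$ and $\Gamma_1\colon\alpha_1\Tto\beta_1$ with
\begin{equation}\label{eq:three}
\hat\beta\circ(f'\Gamma_0\cdot\hat g)=(\hat h\cdot\Gamma_1f)\circ\hat\alpha .
\end{equation}
\end{enumerate}
We call $d_0c=c_0$ and $d_1c=c_1$ the \textbf{ends} of a cell $c$, and $\hat c$ its \textbf{body}. The object $f$ has ends $x,y$ and body $f$.

On ends, all operations are those of $H$, including the interchanger. Identities have identity bodies. For $\alpha\colon g\To h\colon f\to f'$, $\beta\colon h\To h'$ and $\gamma\colon u\To v\colon f'\to f''$ the other bodies are
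\begin{align}
\widehat{ug}&=\hat ug_0\cdot u_1\hat g,\label{eq:c1}\\
\widehat{\beta\cdot\alpha}&=(\hat\beta\cdot\alpha_1f)\circ(f'\beta_0\cdot\hat\alpha),\label{eq:c2}\\
\widehat{u\alpha}&=(\hat uh_0\cdot u_1\hat\alpha)\circ\bigl((\hat u\otimes\alpha_0)^{-1}\cdot u_1\hat g\bigr),\label{eq:c3}\\
\widehat{\gamma g}&=\bigl(\hat vg_0\cdot(\gamma_1\otimes\hat g)\bigr)\circ(\hat\gamma g_0\cdot u_1\hat g).\label{eq:c4}
\end{align}
The map $i\colon H\to PH$ sends $c$ to the cell with both ends $c$ and, below dimension 3, identity body.
\end{defn}

Formula \eqref{eq:c1} is the vertical pasting of squares. Squares $g\colon f\to f'$ and $u\colon e\to e'$ with $u_0=g_1$ can also be pasted horizontally:
\begin{equation}\label{eq:m}
m(e,f)=ef,\qquad m(u,g)=(g_0,\ u_1,\ e'\hat g\cdot\hat uf)\colon ef\to e'f' .
\end{equation}
In any sesquicategory both pastings are associative and unital, and each preserves the units of the other. In a 2-category they also satisfy the interchange law, so the squares form a double category.

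\subsection{Axioms}

\begin{lem}\label{lem:strictpath}
If $S$ is a strict 3-category, so is $PS$. Moreover \eqref{eq:m} extends, naturally in $S$, to a 3-functor $m\colon PS\times_SPS\to PS$ that makes $PS\tto S$ an internal category with unit $i$.
\end{lem}
\begin{proof}
By induction on $n$ we construct a limit-preserving endofunctor $P$ of strict $n$-categories, with a natural internal category structure on $PC\tto C$. For sets take $PC=C$.

Suppose this is done for the category $\mathcal V$ of strict $(n-1)$-categories. For $T\in\mathcal V$, sending $X$ to the category $\mathcal V(T,PX)\tto\mathcal V(T,X)$ is a product-preserving functor $\mathcal V\to\mathsf{Cat}$. Applied to the homs of a $\mathcal V$-category $C$, it gives a 2-category $C^T$, naturally in $T$ and $C$. The 1-cells of $C$ appear in $C^T$ as constant maps. Take them as the objects of $PC$, and for $f\colon x\to y$ and $f'\colon x'\to y'$ let $PC(f,f')$ be the limit of
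\[
C(y,y')\xrightarrow{(-)f}C(x,y')\xleftarrow{d_0}P\bigl(C(x,y')\bigr)\xrightarrow{d_1}C(x,y')\xleftarrow{f'(-)}C(x,x').
\]
A map $T\to PC(f,f')$ is exactly a square $f\to f'$ in $C^T$. These squares form a double category, naturally in $T$. By the Yoneda lemma, vertical pasting makes $PC$ a $\mathcal V$-category, and horizontal pasting makes $PC\tto C$ an internal category. Limits of $\mathcal V$-categories are computed on objects and homs, so $P$ preserves them. This completes the induction.

It remains to recognize the result. For $n=1$ we get the category of commutative squares. For $n=2$ we get the objects and 1-cells of definition \ref{defn:path}, pasted by \eqref{eq:c1} and \eqref{eq:m}, and a 2-cell is a pair $(\alpha_0,\alpha_1)$ with $f'\alpha_0\cdot\hat g=\hat h\cdot\alpha_1f$. For $n=3$, read this description in the hom 2-categories of $S$. It gives the 2- and 3-cells of definition \ref{defn:path}, and \eqref{eq:c1} becomes \eqref{eq:c2}. By \eqref{eq:m}, the composite $\gamma\alpha$ along an object has body
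$(\hat vh_0\cdot\gamma_1\hat\alpha)\circ(\hat\gamma\alpha_0\cdot u_1\hat g)$,
which is \eqref{eq:c3} if $\gamma$ is an identity and \eqref{eq:c4} if $\alpha$ is.
\end{proof}

\begin{lem}\label{lem:path}
For every $\Gray$-category $H$, the path space $PH$ is a $\Gray$-category. The functor $P$ preserves limits, and $d_0,d_1,i$ are natural $\Gray$-functors.
\end{lem}
\begin{proof}
The axioms hold on ends, and they hold for 1-cells. What remains are the axioms on the bodies of 2-cells, and condition \eqref{eq:three} for the results of operations with values in 3-cells. Each is an equation between parallel 3-cells of $H$, built from the components of the given cells by operations of $H$. These equations hold for strict $H$ by lemma \ref{lem:strictpath}. They therefore hold for coherent $H$, since $q$ is injective on parallel 3-cells.

For general $H$, the map $P\eps\colon P(H^\flat)\to PH$ has a globular section: regard each 1-dimensional component as a word of length one and each 2-dimensional component as a generator, and keep the 3-dimensional components. So every instance of an equation in $H$ is the image of an instance in $H^\flat$, where it holds by lemma \ref{lem:cover}. The last assertions are clear, as $P$ acts on $\Gray$-functors componentwise.
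\end{proof}

\section{Higher Cells}\label{sec:higher}

\subsection{Iterated Paths}

\begin{defn}
Put $H_0=H$ and $H_1=PH$. For $k=1,2$ let $H_{k+1}\subseteq PH_k$ consist of the cells that both $Pd_0$ and $Pd_1\colon PH_k\to PH_{k-1}$ send into the image of $i\colon H_{k-1}\to PH_{k-1}$. The maps $d_0,d_1\colon H_{k+1}\to H_k$ and $i\colon H_k\to H_{k+1}$ are restricted from $PH_k$.
\end{defn}

In Gohla's notation $H_1,H_2,H_3$ are $\overrightarrow{H}$, $\overline{\overline H}$, $\overline{\overline{\overline H}}$. By naturality of $d_0,d_1,i$ they form a reflexive globular object $H_\bullet$ in $\GC$. The objects of $H_k$ are the $k$-cells of $H$.

For a shape $\theta$, let $H_\theta$ be the limit whose $j$-cells are the globular maps from $\theta$ to the $j$-cells of $H_\bullet$. For example, the shape of two composable arrows gives $H_1\times_HH_1$. Since $P$ preserves limits, so does $H\mapsto H_\theta$. Let $\partial H_0$ be terminal and $\partial H_1=H\times H$. For $k\ge2$ let $\partial H_k\subseteq H_{k-1}\times H_{k-1}$ consist of the pairs with the same $d_0$ and the same $d_1$. Write $\partial\colon H_k\to\partial H_k$ for $(d_0,d_1)$, or for the unique map if $k=0$.

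\subsection{Frames and Fillers}

A \textbf{$(k,j)$-frame} $(a,b,z)$ in $H$ consists of parallel $(j-1)$-cells $a,b$ of $H_k$ and a $j$-cell $z\colon\partial a\to\partial b$ of $\partial H_k$. For $j=0$ it is just an object $z$ of $\partial H_k$. A \textbf{filler} is a $j$-cell $c\colon a\to b$ of $H_k$ with $\partial c=z$.

\begin{lem}\label{lem:fill}
Let $p\colon K\to L$ be 2-Cartesian. If $k+j\ge3$, then $p$ maps the fillers of each $(k,j)$-frame bijectively to the fillers of its image. In other words,
\[
K_k\longrightarrow L_k\times_{\partial L_k}\partial K_k
\]
is $(2-k)$-Cartesian for $0\le k\le3$.
\end{lem}
\begin{proof}
We use induction on $k$. The case $k=0$ is the hypothesis. Let $(a,b,z)$ be a $(k+1,j)$-frame, with $z=(z_0,z_1)$, and consider the $j$-cells $c\colon a\to b$ of $PK_k$ with ends $z_0,z_1$. If $j\le2$, such a cell is given by its body, a $(j+1)$-cell $\hat c\colon s\to s'$ of $K_k$. If $j=3$, there is at most one, and it exists exactly when the two sides $s,s'$ of \eqref{eq:three} agree.

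In each case $s$ and $s'$ are $z_0$ and $z_1$, in some order, composed with bodies of $a$, $b$ and their iterated sources and targets. The map $\partial\colon K_k\to\partial K_k$ sends these bodies to identities, because $a$ and $b$ lie in $K_{k+1}$. Also $\partial z_0=\partial z_1$. Hence $\partial s=\partial s'$.

If $j\le2$, the cell $c$ lies in $K_{k+1}$ exactly when $\partial\hat c$ is an identity. So the fillers of $(a,b,z)$ correspond to those of the $(k,j+1)$-frame $(s,s',1)$. The same holds in $L$, and the induction hypothesis applies.

If $j=3$, the cell $c$ lies in $K_{k+1}$ whenever it exists. Now $s$ and $s'$ fill the same $(k,3)$-frame, so by induction $s=s'$ if and only if $ps=ps'$.
\end{proof}

\begin{lem}\label{lem:section}
For every shape $\theta$, the maps $(H^\flat)_\theta\to H_\theta$ and $Q^1\bigl((H^\flat)_\theta\bigr)\to Q^1(H_\theta)$ induced by $\eps$ have globular sections.
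\end{lem}
\begin{proof}
By repeatedly taking sources, targets, $d_0$ and $d_1$ of a cell of $(H^\flat)_k$ we may reach 1-cells of $(H^\flat)_0$ or objects of $(H^\flat)_1$. Both are words. Call the cell \emph{positive} if all words so reached are nonempty, including the cell itself if it is a word.

Given a $(k,j)$-frame of positive cells, every filler of its image in $H$ lifts to a positive filler. For $k+j=0$ this is trivial, and for $k+j=1$ we take a word of length one. For $k+j=2$ a filler is a 2-cell $a\To b$, $z_1a\To bz_0$ or $z_0\To z_1$, according as $k=0,1,2$. These words are nonempty, so we take a generator. For $k+j\ge3$ we apply lemma \ref{lem:fill} to $\eps$.

Call a cell of $(H^\flat)_\theta$ positive if its components are. Lifting the components in order of increasing $k$, we find that every object of $H_\theta$ has a positive lift. In the same way, for positive parallel $a,b$, every cell $\eps a\to\eps b$ has a positive lift $a\to b$. Choosing such lifts in order of increasing $j$ gives the first section.

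For the second, lift the objects as before, represent each 1-cell by a nonempty list, and lift its entries. The composite of the lifted entries is positive. So the 2-cells, and then the 3-cells, lift as well.
\end{proof}

\section{Composition of Paths}\label{sec:comp}

An \textbf{internal $\Gray$-category} structure on $H_\bullet$ in $\GC_{Q^1}$ consists of a pseudo map $H_\theta\psto H_k$ for each operation of shape $\theta$ with values in $k$-cells. These must satisfy the $\Gray$-category axioms, with sources, targets and identities given by $d_0,d_1,i$. By the Yoneda lemma, this is the same as a $\Gray$-category structure on each reflexive globular set
\[
[A,H]=\GC_{Q^1}(A,H_\bullet)=\GC(Q^1A,H_\bullet),
\]
natural in $A\in\GC_{Q^1}$. Naturality in $H$ will always refer to $\Gray$-functors.

\subsection{The Strict Case}

\begin{lem}\label{lem:strict}
For a strict 3-category $S$, the globular object $S_\bullet$ is an internal strict 3-category in $\GC$, naturally in $S$. On the objects of $S_1$ and $S_2$ its compositions are those of the 1- and 2-cells of $S$.
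\end{lem}
\begin{proof}
By lemma \ref{lem:strictpath}, $S_{\le1}$ is an internal category. Suppose $S_{\le k}$ is an internal $k$-category. Then so is $PS_{\le k}$, since $P$ preserves limits. By naturality, $d_0,d_1,i$ and $m$ are internal $k$-functors.

Now $S_{k+1}$ consists of those $k$-cells of $PS_{\le k}$ whose $(k-1)$-source and $(k-1)$-target lie in the image of $i$. This condition is stable under $m$ and under the compositions of $PS_{\le k}$. Moreover, two such cells are composable in $PS_{\le k}$ exactly when their ends are composable in $S_{\le k}$. On $S_{k+1}$ we may therefore take $m$ as composition along $S_k$, and the compositions of $PS_{\le k}$ as those along $S_l$ for $l<k$. The axioms of a $(k+1)$-category hold because $PS_{\le k}$ is a $k$-category, $m$ is associative and unital, and $d_0,d_1,i,m$ are $k$-functors.

An object of $S_2$ is a square with identity ends. For such squares \eqref{eq:c1} and \eqref{eq:m} are the two compositions of 2-cells in $S$, which proves the last claim.
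\end{proof}

\subsection{The Coherent Case}

\begin{lem}\label{lem:coherent}
For coherent $K$, the globular object $K_\bullet$ is an internal $\Gray$-category in $\GC_{Q^1}$, naturally in $K$.
\end{lem}
\begin{proof}
Put $S=K^\sharp$. By lemma \ref{lem:strict}, $[A,S]$ is a strict 3-category. Apply lemma \ref{lem:fill} to $q\colon K\to S$, and then lemma \ref{lem:cart} with $B=Q^1A$, whose underlying category is free on $UA$. For $k=1,2,3$ we obtain the following description of $[A,K]$.
\begin{enumerate}
\item[(a)] A 1-cell $\alpha\colon F\to G$ amounts to a 1-cell $q\alpha\colon qF\to qG$ of $[A,S]$ together with a lift of $U(q\alpha)$ to a reflexive graph map $U\alpha\colon UA\to UK_1$ with ends $UF$ and $UG$.
\item[(b)] For parallel $\alpha,\beta$, a 2-cell $M\colon\alpha\To\beta$ amounts to a 2-cell $qM\colon q\alpha\To q\beta$ together with, for each object $x$ of $A$, a lift of $(qM)_x$ to a 2-cell $M_x\colon\alpha_x\To\beta_x$ of $K$.
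\item[(c)] For parallel $M,N$, a 3-cell $M\Tto N$ amounts to a 3-cell $qM\Tto qN$.
\end{enumerate}
Define composites and whiskers of 1- and 2-cells by requiring $q$ to preserve them and setting
\[
U(\beta\alpha)=m(U\beta,U\alpha),\quad (N\cdot M)_x=N_x\cdot M_x,\quad(\beta M)_x=\beta_xM_x,\quad(M\alpha)_x=M_x\alpha_x ,
\]
with $m$ as in \eqref{eq:m}. These are lifts of the required kind, since the same formulas hold in $[A,S]$ by lemmas \ref{lem:strictpath} and \ref{lem:strict}.

By (a), composition of 1-cells is associative and unital, because both \eqref{eq:m} and composition in $[A,S]$ are. By (b), the other sesquicategory axioms follow from those of $K$ and $[A,S]$. So $q$ induces a sesquifunctor from the cells of $[A,K]$ of dimension at most 2 to $[A,S]$. By (c), its 2-Cartesian extension has exactly the cells of $[A,K]$, which is thus a $\Gray$-category by lemma \ref{lem:cart}.

The construction is natural in $A$, since $U$ is a functor on pseudo maps. It is natural in $K$, since $q$ is.
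\end{proof}

\subsection{The General Case}

\begin{lem}\label{lem:descent}
A family of pseudo maps $\phi_K\colon K_\theta\psto K_k$, defined and natural for coherent $K$, extends uniquely to a natural family on all $\Gray$-categories.
\end{lem}
\begin{proof}
Write $XH=Q^1(H_\theta)$ and let $c$ be a cell of $XH$. By lemmas \ref{lem:cover} and \ref{lem:section} there are a coherent $K$, a $\Gray$-functor $p\colon K\to H$ and a cell $b$ of $XK$ over $c$. Naturality forces
\[
\phi_H(c)=p_k\phi_K(b).
\]
Let $(K',p',b')$ be another choice, and put $L=K\times_HK'$. By lemma \ref{lem:zip}, some cell of $XL$ projects to $b$ and $b'$. By lemma \ref{lem:section} it lifts to $X(L^\flat)$. Naturality along $L^\flat\to K$ and $L^\flat\to K'$ now shows that both choices give the same value.

Thus $\phi_H$ is well defined on cells, is natural in $H$, and agrees with the given map when $H$ is coherent. The composite of $\phi_H$ with $X\eps$ is the $\Gray$-functor $\eps_k\phi_{H^\flat}$, and $X\eps$ is a $\Gray$-functor with a globular section. By remark \ref{rem:shape}, $\phi_H$ preserves sources, targets and all operations.
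\end{proof}

\begin{thm}[Gohla]\label{thm:main}
For every $\Gray$-category $H$, the reflexive globular object
\[
H_3\tto H_2\tto H_1\tto H
\]
is an internal $\Gray$-category in $\GC_{Q^1}$. Its operations are natural in $H$ with respect to $\Gray$-functors.
\end{thm}
\begin{proof}
Extend each operation of lemma \ref{lem:coherent} by lemma \ref{lem:descent}. Take the axioms in order of dimension, beginning in each dimension with those on sources and targets, so that each is well formed by virtue of the earlier ones. The two sides of an axiom are natural families $H_\theta\psto H_k$, where $\theta$ is its shape. They agree for coherent $H$, and hence for all $H$ by the uniqueness in lemma \ref{lem:descent}.
\end{proof}

\section{The Internal Hom Functor}\label{sec:hom}

The 1-, 2- and 3-cells of $[A,H]$ are, by definition, Gohla's lax transformations, modifications and perturbations.

\begin{cor}
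The mapping space $[A,H]$ is a $\Gray$-category. Precomposition with pseudo maps and postcomposition with $\Gray$-functors make it a functor
\[
[-,-]\colon(\GC_{Q^1})^{\mathrm{op}}\times\GC\longrightarrow\GC .
\]
\end{cor}
\begin{proof}
Apply the limit-preserving functors $\GC_{Q^1}(A,-)$ to theorem \ref{thm:main}.
\end{proof}

The restricted mapping space $\{A,H\}$ is the full sub-$\Gray$-category of $[A,H]$ on the $\Gray$-functors. It is functorial for $\Gray$-functors in both variables. Its underlying categories therefore make $\GC$ a sesquicategory.

\section{The Operations Explicitly}\label{sec:explicit}

We finish by identifying the operations. Following Gohla, write $m,\overline m,\overline{\overline m}$ for the compositions of 1-, 2- and 3-paths and $t$ for the interchanger. Write $w_\ell,w_r$ and $\overline w_\ell,\overline w_r$ for the whiskerings of 2- and 3-paths by 1-paths, and $\tilde w_\ell,\tilde w_r$ for those of 3-paths by 2-paths.

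\begin{lem}\label{lem:unique}
The operations of theorem \ref{thm:main} are the only ones that are natural in $H$, have the required sources and targets, and satisfy the following conditions.
\begin{enumerate}
\item[(i)] For strict $H$ they are those of lemma \ref{lem:strict}.
\item[(ii)] On objects, $m,\overline m,w_\ell,w_r$ are the sesquicategory operations of $H$. On squares, $Um$ is given by \eqref{eq:m}.
\end{enumerate}
\end{lem}
\begin{proof}
Our operations satisfy (i) by construction. They satisfy (ii) for coherent $H$, and hence always by lemma \ref{lem:section}. Conversely, for coherent $K$, naturality and (i) fix the images of the operations under $q$, and (ii) fixes the remaining data in (a) and (b) of the proof of lemma \ref{lem:coherent}. Lemma \ref{lem:descent} then fixes the operations for every $H$.
\end{proof}

\begin{rem}
The operations of \citet{gohla} are natural in $H$. His $m$ is horizontal pasting, and his $\overline m$ and $\overline{\overline m}$ are restrictions of the maps $m$ belonging to $H_1$ and $H_2$. He obtains the whiskerings by applying the path functor to $m$, $w_\ell$, $w_r$ and $\overline m$, with one argument in the image of $i$. This gives (ii), and for strict $H$ it is the recipe of lemma \ref{lem:strict}. His $t$ is $\otimes$ on objects. For strict $H$ it is therefore the identity interchanger, because a pseudo map into $H_3$ is determined by its boundary and its values on objects. Indeed, by the proof of lemma \ref{lem:fill}, a $(3,j)$-frame with $j\ge1$ has at most one filler. So by lemma \ref{lem:unique} his operations are ours.
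\end{rem}

\begin{rem}
Components can be read off without checking any axioms. A formula for a 3-cell is correct as soon as it is natural, has the right boundary and is correct in the strict case: it then holds for $H^\flat$ by lemma \ref{lem:collapse}, and descends to $H$. For example, let $(u,g)\colon(e,f)\to(e',f')$ and $(v,h)\colon(e',f')\to(e'',f'')$ be 1-cells of $H_1\times_HH_1$. The pseudo map $m$ sends the 2-cell $[(v,h),(u,g)]\To[(vu,hg)]$ lying over an identity to a 2-cell
\[
m(v,h)\,m(u,g)\To m(vu,hg)
\]
with identity ends. Its body is an identity in the strict case, so in general it is
\[
e''\hat hg_0\cdot(\hat v\otimes\hat g)\cdot v_1\hat uf .
\]
This is Gohla's 2-cocycle, which compares the two ways of evaluating a $2\times2$ array of squares.
\end{rem}

\begin{thebibliography}{99}

\bibitem[Ara and Maltsiniotis(2020)]{am}
D.~Ara and G.~Maltsiniotis. Joint et tranches pour les $\infty$-cat\'egories strictes. \emph{M\'em. Soc. Math. Fr.} 165, 2020. arXiv:1607.00668.

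\bibitem[B\'enabou(1967)]{benabou}
J.~B\'enabou. Introduction to bicategories. In \emph{Reports of the Midwest Category Seminar}, Lecture Notes in Math. 47, 1--77. Springer, 1967.

\bibitem[Bourke and Lobbia(2023)]{bl23}
J.~Bourke and G.~Lobbia. A skew approach to enrichment for Gray-categories. \emph{Adv. Math.} 434, 2023. Corrected version: arXiv:2212.12358.

\bibitem[Bourke and Lobbia(2026a)]{bl26a}
J.~Bourke and G.~Lobbia. The symmetric skew monoidal structure of Gray-categories. arXiv:2610.31410, 2026.

\bibitem[Bourke and Lobbia(2026b)]{bl26b}
J.~Bourke and G.~Lobbia. Semi-strict 4-categories as enriched categories. arXiv:2610.31448, 2026.

\bibitem[Crans(1999)]{crans}
S.~E. Crans. A tensor product for Gray-categories. \emph{Theory Appl. Categ.} 5:12--69, 1999.

\bibitem[Di~Vittorio(2022)]{dv}
N.~Di~Vittorio. A Gray-categorical pasting theorem. arXiv:2205.15486, 2022.

\bibitem[Ehresmann(1963)]{ehresmann}
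C.~Ehresmann. Cat\'egorie double des quintettes; applications covariantes. \emph{C. R. Acad. Sci. Paris} 256, 1963.

\bibitem[Forest and Mimram(2021)]{fm}
S.~Forest and S.~Mimram. Rewriting in Gray categories with applications to coherence. arXiv:2109.05369, 2021.

\bibitem[Gohla(2014)]{gohla}
B.~Gohla. Mapping spaces of Gray-categories. \emph{Theory Appl. Categ.} 29(5):100--187, 2014. arXiv:1212.0496.

\bibitem[Gordon et~al.(1995)]{gps}
R.~Gordon, A.~J. Power and R.~Street. Coherence for tricategories. \emph{Mem. Amer. Math. Soc.} 117(558), 1995.

\bibitem[Gurski(2013)]{gurski}
N.~Gurski. \emph{Coherence in Three-Dimensional Category Theory}. Cambridge University Press, 2013.

\bibitem[Houston(2013)]{houston}
R.~Houston. Linear logic without units. arXiv:1305.2231, 2013.

\bibitem[Joyal and Kock(2006)]{jk}
A.~Joyal and J.~Kock. Weak units and homotopy 3-types. arXiv:math/0602084, 2006.

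\bibitem[M\'etayer(2003)]{metayer}
F.~M\'etayer. Resolutions by polygraphs. \emph{Theory Appl. Categ.} 11:148--184, 2003.

\end{thebibliography}

\end{document}
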